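\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dival}{DivVal}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

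\begin{document}

\title{Inversion of adjunction below the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $Z$ be a log canonical local complete intersection of codimension $k$ in a smooth variety, and let $\fb$ be an ideal containing the ideal of $Z$. We prove that restriction to $Z$ lowers the log canonical threshold of $\fb$ by exactly $k$, provided that this threshold does not exceed the minimal exponent of $Z$. The same holds for weighted ideals with exponents at least one. We use this to bound the minimal exponent from above by means of arbitrary divisorial valuations. We also show that a smooth Fano complete intersection of hypersurfaces of degree $d$ is $K$-semistable along all test configurations of exponent less than $d$.
\end{abstract}

\maketitle

\section{Introduction} A basic problem in birational geometry is to compare singularities of pairs on a smooth complex variety $X$ and on a subvariety $Z \subset X$. Suppose that $Z$ is a normal local complete intersection of codimension $k$ with log canonical singularities, and that $\fb$ is an ideal strictly containing the ideal $I_Z$ of $Z$. Inversion of adjunction, in the form proved by Ein and Musta\c{t}\u{a} \cite{EM04}, gives the inequality \begin{equation}\label{eq:Upper} \lct_x(Z; \fb|_Z) \leqslant \lct_x(X; \fb) - k \end{equation} between log canonical thresholds. It is an equality when $Z$ is smooth, but it is often strict when $Z$ is singular. For applications to $K$-stability one needs an estimate in the opposite direction: there $Z$ is an affine cone, thresholds on the ambient affine space are easy to bound from below, and those on $Z$ are not.

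A natural measure of how close $Z$ is to being smooth is its {\em minimal exponent} $\ta_x(Z)$. For hypersurfaces it was defined by Saito \cite{Sai94} in terms of the Bernstein--Sato polynomial, and its general properties were established by Musta\c{t}\u{a} and Popa \cite{MP20}. The definition was extended to local complete intersections by Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO24}. One has $\lct_x(X; I_Z) = \min\{\ta_x(Z), k\}$, so the minimal exponent is computed by divisorial valuations as long as it is at most $k$. Beyond this range its relation to valuations is much less clear. A lower bound in terms of a log resolution was given in \cite[Corollary D]{MP20}, in response to a question of Lichtin and Koll\'ar. The valuative upper bounds that we know of involve monomial valuations only.

\begin{thm}[{\cite[Theorem E]{MP20} and \cite[Proposition 2.1]{CDM25}}] \label{thm:CDM} Let $f$ be a nonzero regular function on $X$ which lies in $\fm_x^2$, and let $v$ be a valuation centered at $x$ which is monomial in some system of local coordinates. Then $\ta_x(f) \leqslant A_X(v)/v(f)$, where $A_X$ is the log discrepancy.
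\end{thm}

The purpose of this paper is to show that the minimal exponent governs the failure of equality in \eqref{eq:Upper}. We work with {\em weighted ideals} $\fb = \fa_1^{q_1} + \cdots + \fa_l^{q_l}$, that is, formal sums of ideals with positive rational exponents, on which a valuation takes the value $v(\fb) = \min_j q_j v(\fa_j)$. Rational exponents are essential for the applications. The definitions are collected in Section 2, and Section 3 contains the proof of the main theorem.

\begin{thm}[see Theorem \ref{thm:Main} below] \label{thm:Main1} Let $Z \subset X$ be a normal local complete intersection of codimension $k$, log canonical at a point $x$. Let $\fb = I_Z + \fa_1^{q_1} + \cdots + \fa_l^{q_l}$, where the ideals $\fa_j$ vanish at $x$, not all of them vanish on $Z$, and $q_j \geqslant 1$ for all $j$. Then $$\lct_x(Z; \fb|_Z) \geqslant \min\{\lct_x(X; \fb), \ta_x(Z)\} - k.$$ In particular, \eqref{eq:Upper} is an equality whenever $\lct_x(X; \fb) \leqslant \ta_x(Z)$.
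\end{thm}

To our knowledge the statement is new already for hypersurfaces and ordinary ideals. In general one can neither enlarge $\ta_x(Z)$ nor allow exponents less than one, see Examples \ref{exa:Sharp1} and \ref{exa:Sharp2}.

The proof is analytic and borrows several ideas. Linear combinations of equations with variable coefficients were used to study Bernstein--Sato polynomials in \cite{Mus22, CDMO24}. The link between these polynomials and oscillatory integrals is classical \cite{Mal74, Igu78}. Semicontinuity of the minimal exponent was brought to bear on perturbed phases by Cluckers and Nguyen \cite{CN20}, and our splitting into low and high frequencies imitates the circle method. What we add is a pair of auxiliary variables which turn all the weights and all the scales into a single regular function.

In Section 4 we extend Theorem \ref{thm:CDM} to all divisorial valuations. The inequality $\ta_x(f) \leqslant A_X(v)/v(f)$ is false in general. It becomes true if $v(f)$ is replaced by the weight of a decomposition of $f$ into products.

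\begin{prop}[see Proposition \ref{prop:Val} below] Let $Z \subset X$ be a local complete intersection, and let $v$ be a divisorial valuation whose center contains $x \in Z$. Suppose that $I_Z$ lies in the integral closure of $\sum_j \fa_j\fa_j'$, where all the numbers $v(\fa_j)$ and $v(\fa_j')$ are positive. Then $$\ta_x(Z) \leqslant \frac{A_X(v)}{\min_j (v(\fa_j) + v(\fa_j'))}.$$
\end{prop}

In the same section we obtain a sharp lower bound for log discrepancies on $Z$ (Corollary \ref{cor:Mld}).

Section 5 deals with Fano complete intersections. The smooth ones, other than linear spaces and quadrics, are conjectured to be $K$-stable, see \cite[Problem 6]{XZ26} and \cite{CDD26}. The general member of every family is $K$-stable by a theorem of Campo, DeVleming and Duarte Guerreiro \cite{CDD26}. Results about all smooth members, such as \cite{Zhu20, AZ22, AZ23}, require the index to be small; other special families are studied in \cite{LX26, Hu26}. Park \cite{Par25} used the minimal exponent to prove GIT stability of hypersurfaces, which concerns degenerations induced by linear one-parameter subgroups. We treat nonlinear degenerations, with no restriction on the dimension, the codimension or the index.

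\begin{thm}[see Theorem \ref{thm:Fano} below] Let $V$ be a smooth Fano complete intersection of hypersurfaces of the same degree $d$ in a projective space. Then every test configuration for $(V, \mathcal{O}_V(1))$ of exponent less than $d$ has nonnegative Ding and Donaldson--Futaki invariants.
\end{thm}

This falls short of the conjecture. We do not treat test configurations of arbitrary exponent or equations of different degrees, and we do not prove strict positivity; see Remark \ref{rmk:Limits}.

\section{Basic definitions}

\subsection{Notation and conventions} All varieties are defined over $\CC$. In Sections 2--4 we denote by $X$ a smooth variety and by $x \in X$ a closed point with maximal ideal $\fm_x$. A divisorial valuation is a positive rational multiple of $\ord_E$, where $E$ is a prime divisor over the variety in question. We write $\dival_{X, x}$ for the set of divisorial valuations whose center, viewed as a closed subvariety, contains $x$. Our reference for singularities of pairs is \cite{Kol97}.

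For $z \in \CC$ we put $\ee(z) = \exp(z - \bar z)$, so that $|\ee(z)| = 1$. The Lebesgue measure on $\CC$ is denoted by $d^2z$, and $d^{\times}z = d^2z/|z|^2$. For $b \in \CC^*$ and a nonzero integer $p$ we have \begin{equation}\label{eq:Haar} \int_{\CC^*} F(z)\, d^{\times}z = |p| \int_{\CC^*} F(bz^p)\, d^{\times}z. \end{equation}

\subsection{Log canonical thresholds of weighted ideals}

\begin{defi} A {\em weighted ideal} on $X$ is a formal sum $\fb = \fa_1^{q_1} + \cdots + \fa_l^{q_l}$, where the $\fa_j$ are nonzero ideals and the $q_j$ are positive rational numbers. We put $$v(\fb) = \min_j q_j v(\fa_j) \qquad \mbox{and} \qquad \lct_x(X; \fb) = \inf_{\substack{v \in \dival_{X, x} \\ v(\fb) > 0}} \frac{A_X(v)}{v(\fb)}.$$ The same definition applies on any variety with log canonical singularities. The restriction $\fb|_Z$ to a subvariety $Z$ is obtained by restricting each $\fa_j$ and discarding the ideals which become zero.
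\end{defi}

If $p$ is a common denominator of the $q_j$, then $pv(\fb)$ is the value of $v$ on the ordinary ideal $\sum_j \fa_j^{pq_j}$. Hence the standard facts about ideals carry over; for example, the infimum above is attained if the $\fa_j$ vanish at $x$. After choosing local generators we let $|\fb|$ be the maximum of the functions $|g|^{q_j}$, where $g$ runs over the generators of $\fa_j$ and $1 \leqslant j \leqslant l$. A computation on a log resolution gives the following criterion (see \cite[Section 1]{DK01}).

\begin{prop} \label{prop:Integr} Let $\fb$ and $\fb'$ be weighted ideals and let $c, c' \geqslant 0$. The function $|\fb|^{-2c}|\fb'|^{-2c'}$ is integrable near $x$ if and only if $A_X(v) > cv(\fb) + c'v(\fb')$ for all $v \in \dival_{X, x}$.
\end{prop}

\begin{thm}[{\cite[Theorem 3.2]{EM04}}] \label{thm:EM} Let $Z \subset X$ be a normal local complete intersection of codimension $k$ containing $x$. Let $\fb$ be a weighted ideal with $\fb|_Z \neq 0$ and let $\kappa \geqslant 0$. Then $A_Z(w) \geqslant \kappa w(\fb|_Z)$ for all $w \in \dival_{Z, x}$ if and only if $A_X(v) \geqslant kv(I_Z) + \kappa v(\fb)$ for all $v \in \dival_{X, x}$.
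\end{thm}

\subsection{The minimal exponent}

\begin{defi} Let $h$ be a nonzero regular function on $X$ with $h(x) = 0$. Its local Bernstein--Sato polynomial has the form $(s + 1)b(s)$. Thus on an affine neighborhood of $x$ there is a differential operator $P(s)$, depending polynomially on $s$, such that \begin{equation}\label{eq:BS} P(s)h^{s + 1} = (s + 1)b(s)h^s. \end{equation} The roots of $b$ are negative rational numbers. The {\em minimal exponent} $\ta_x(h)$ is the negative of the largest root of $b$. We put $\ta_x(h) = \infty$ if $b = 1$, and also if $h(x) \neq 0$.
\end{defi}

Since \eqref{eq:BS} holds on a neighborhood, the set of points where the minimal exponent of $h$ is at least a given number is Zariski open. We need two deeper properties, both proved by Hodge theory.

\begin{thm}[{\cite[Theorem E and Corollary D]{MP20}}] \label{thm:MP} Let $h$ be a nonzero regular function on $X$ and let $D$ be its divisor. \begin{enumerate} \item If $Y \subset X$ is a smooth subvariety not contained in $D$, then $\ta_x(h|_Y) \leqslant \ta_x(h)$ for all $x \in Y$. \item Suppose that $D$ is reduced. Take a log resolution of $(X, D)$ which is an isomorphism over $X \setminus D$ and on which the strict transform of $D$ is smooth. Then $\ta_x(h) \geqslant \min_E A_X(\ord_E)/\ord_E(h)$ for all $x$, where $E$ runs over the exceptional divisors. \end{enumerate}
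\end{thm}

For complete intersections we take the description of \cite[Theorem 1.1]{CDMO24} as the definition.

\begin{defi} \label{defi:Lci} Let $Z \subset X$ be defined near $x \in Z$ by a regular sequence $f_1, \ldots, f_k$ with $k \geqslant 1$. Then $\ta_x(Z)$ is the largest $\alpha \leqslant \infty$ for which there is a Zariski neighborhood $X'$ of $x$ such that the function $y_1f_1 + \cdots + y_kf_k$ has minimal exponent at least $\alpha$ at every point of $X' \times (\Aff^k \setminus \{0\})$.
\end{defi}

By \cite{CDMO24} this number does not depend on the equations, it equals $\ta_x(f_1)$ for $k = 1$, and \begin{equation}\label{eq:LctMin} \lct_x(X; I_Z) = \min\{\ta_x(Z), k\}. \end{equation} In view of Theorem \ref{thm:EM}, a normal $Z$ is log canonical at $x$ exactly when $\ta_x(Z) \geqslant k$.

\begin{exa} \label{exa:Cone} Let $Z \subset \Aff^M$ be the cone over a smooth complete intersection defined by forms $F_1, \ldots, F_k$ of degree $d \geqslant 2$. The equation $\sum y_iF_i = 0$ defines a smooth hypersurface in $\mathbb{P}^{M - 1} \times (\Aff^k \setminus \{0\})$. Hence the blow-up of $\{0\} \times (\Aff^k \setminus \{0\})$ is a resolution as in Theorem \ref{thm:MP}(2), and $\ta_0(Z) \geqslant M/d$. In fact equality holds, see \cite{CDMO24} or Proposition \ref{prop:Bound} below.
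\end{exa}

\section{Inversion of adjunction} We first recall how the minimal exponent controls oscillatory integrals, and then prove Theorem \ref{thm:Main1}.

\subsection{Oscillatory integrals} Estimates of the following kind are well known (cf. \cite{Mal74, Igu78}). We include a proof of the version that we use.

\begin{prop} \label{prop:Decay} Let $h$ be a nonzero regular function on a smooth variety $W$, and suppose that $\xi h = h$ for some algebraic vector field $\xi$. Let $\Phi$ be a smooth compactly supported density on $W$, and let $\alpha > 0$ be a real number such that the minimal exponent of $h$ is at least $\alpha$ at all points of $\Supp \Phi$. Put $$I(\lambda) = \int_W \ee(\lambda h)\, \Phi \qquad \mbox{and} \qquad J(\tau) = \frac{1}{2\pi}\int_0^{2\pi} I(\tau e^{i\vartheta})\, d\vartheta.$$ Then $J(\tau) = O(\tau^{-2\beta})$ as $\tau \to +\infty$, for every $\beta < \alpha$.
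\end{prop}

\begin{proof} Using a partition of unity we may assume that \eqref{eq:BS} holds on all of $W$, with a polynomial $b$ whose roots are real and at most $-\alpha$. Near a point where $h \neq 0$ one can take $P = h^{-1}\xi$ and $b = 1$.

Write $P(s - 1) = \sum_i P_is^i$ and put $\theta = \lambda\, \partial/\partial\lambda$. Substituting integers in \eqref{eq:BS} we get $P(-1)1 = 0$ and $P(j - 1)h^j = j\,b(j - 1)h^{j - 1}$ for $j \geqslant 1$. Therefore $$\sum_i P_i\theta^i e^{\lambda h} = \sum_{j \geqslant 0}\frac{\lambda^j}{j!}P(j - 1)h^j = \lambda\, b(\theta)e^{\lambda h}.$$ The operators $\theta$ and $\xi$ commute and agree on $e^{\lambda h}$. So with $Q = \sum_i P_i\xi^i$ we have $b(\theta)e^{\lambda h} = \lambda^{-1}Qe^{\lambda h}$. Since $(\theta + 1)\lambda^{-1} = \lambda^{-1}\theta$, induction on $p$ gives $$B(\theta)e^{\lambda h} = \lambda^{-p}Q^pe^{\lambda h}, \qquad \mbox{where} \quad B(s) = b(s)b(s + 1)\cdots b(s + p - 1).$$ Both operators are holomorphic, so the identity remains valid with $\ee(\lambda h)$ in place of $e^{\lambda h}$. Integration by parts now yields $B(\theta)I = O(|\lambda|^{-p})$.

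In polar coordinates $2\theta = \tau\partial_{\tau} - i\partial_{\vartheta}$. We fix $p \geqslant 2\beta$ and average over $\vartheta$ to obtain $$B(\tfrac12\tau\partial_{\tau})J = O(\tau^{-2\beta}).$$ Up to a constant, the operator on the left is a product of factors $\tau\partial_{\tau} + 2a$ with $a \geqslant \alpha$. If a function $\phi$ satisfies $(\tau\partial_{\tau} + 2a)\phi = O(\tau^{-2\beta})$, then $(\tau^{2a}\phi)' = O(\tau^{2a - 2\beta - 1})$, and $\phi = O(\tau^{-2\beta})$ because $a > \beta$. Removing the factors one by one completes the proof.
\end{proof}

\subsection{The main result}

\begin{thm} \label{thm:Main} Let $Z \subset X$ be a local complete intersection of codimension $k$, and let $x \in Z$ be a point with $\ta_x(Z) \geqslant k$. Let $\fb = I_Z + \fa_1^{q_1} + \cdots + \fa_l^{q_l}$ be a weighted ideal such that $\fa_j \subset \fm_x$ and $q_j \geqslant 1$ for all $j$. Put $\gamma = \min\{\lct_x(X; \fb), \ta_x(Z)\}$. Then the following statements hold. \begin{enumerate}
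\item For every $v \in \dival_{X, x}$ we have $A_X(v) \geqslant kv(I_Z) + (\gamma - k)v(\fb)$.
\item If $Z$ is normal and $\fb|_Z \neq 0$, then $\gamma - k \leqslant \lct_x(Z; \fb|_Z) \leqslant \lct_x(X; \fb) - k$.
\end{enumerate}
\end{thm}

Part (2) follows from part (1), Theorem \ref{thm:EM} and the inequality $v(I_Z) \geqslant v(\fb)$. By \eqref{eq:LctMin} we have $\gamma \geqslant k$, and part (1) holds if $\gamma = k$. So from now on we assume that $\gamma > k$. We first fix some auxiliary data, and then divide the argument into Propositions \ref{prop:Weight} and \ref{prop:Cont}.

\medskip

{\em The weights.} Fix a rational number $\kappa$ with $0 < \kappa < \gamma - k$. We shrink $X$ so that it is affine, $I_Z$ is generated by a regular sequence $f = (f_1, \ldots, f_k)$, and $\sum y_if_i$ has minimal exponent at least $\gamma$ everywhere on $X \times (\Aff^k \setminus \{0\})$. Let $g_1, \ldots, g_N$ be the list consisting of $f_1, \ldots, f_k$ and of generators of all the $\fa_j$. Each $g_a$ comes with an exponent, equal to $1$ or to one of the $q_j$, which we write as $t/\nu_a$ with positive integers $t$ and $\nu_a$. By hypothesis \begin{equation}\label{eq:Light} \nu_a \leqslant t \quad \mbox{for all } a, \qquad \mbox{and} \qquad |\fb| = \max_a |g_a|^{t/\nu_a}. \end{equation} After multiplying $t$ and the $\nu_a$ by a common factor we may assume that $t\kappa$ is an integer and that the number $\kappa' = \kappa + 1/t$ satisfies $\kappa' + k < \gamma$.

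We denote by $|f|$ the Euclidean norm of $f$. Choose a smooth compactly supported density $\rho \geqslant 0$ on $X$ which is positive at $x$. We take its support so small that $|f| \leqslant 1$ and $|\fb| \leqslant 1$ on it, and that \begin{equation}\label{eq:Finite} \int_X |\fb|^{-2(\kappa + k)}\rho < \infty. \end{equation} This is possible because $\kappa + k < \lct_x(X; \fb)$.

\medskip

{\em The phase.} Consider the variety $W = X \times \Aff^2 \times (\Aff^k \setminus \{0\}) \times \Aff^{N + 1}$, with coordinates $(u, w)$, $y$ and $(s_0, \ldots, s_N)$ on the last three factors, and the function $$h = \sum_{i = 1}^k y_if_i + w^t\Big(s_0u^t + \sum_{a = 1}^N s_au^{t - \nu_a}g_a\Big).$$ It is regular by \eqref{eq:Light}, and $\xi h = h$ for the Euler vector field $\xi$ in the variables $y$ and $s$. On the subvariety where $s = 0$ and $(u, w)$ is fixed, $h$ restricts to $\sum y_if_i$. By Theorem \ref{thm:MP}(1) the minimal exponent of $h$ is at least $\gamma$ along $\{s = 0\}$, and hence on an open set containing it. By compactness there is $\varepsilon > 0$ such that this open set contains \begin{equation}\label{eq:Box} \Supp\rho \times \{|u|, |w| \leqslant 2\} \times \{1 \leqslant |y| \leqslant 2\} \times \{|s_0|, \ldots, |s_N| \leqslant \varepsilon\}. \end{equation}

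{\em The cutoff functions.} Let $\psi \colon \CC \to [0, 1]$ be a smooth radial function which equals $1$ for $|z| \leqslant 1$ and vanishes for $|z| \geqslant 2$. Choose a Schwartz function $\chi \geqslant 0$ on $\CC$ with $\chi(0) > 0$ of the form $$\chi(z) = \int_{\CC}\ee(sz)\,\widehat{\chi}(s)\, d^2s,$$ where $\widehat{\chi}$ is smooth, radial and supported in $\{|s| \leqslant \varepsilon\}$. The square of the Fourier transform of a narrow radial bump function will do. Put $\chi_0(z) = |z|^{2L}\chi(z)$, where $L = t(\kappa + k)$. As $L$ is an integer, $\chi_0$ has a representation of the same form with some function $\widehat{\chi}_0$. Finally, let $$\eta(z) = \int_{\CC^k}\ee\Big(\sum y_iz_i\Big)\,\widehat{\eta}(y)\, dy,$$ where $\widehat{\eta} \geqslant 0$ is a nonzero smooth radial function supported in $\{1 \leqslant |y| \leqslant 2\}$. Then $\eta$ is a radial Schwartz function. Hence for $\mathrm{Re}\, c > 0$ and $z \neq 0$ we have \begin{equation}\label{eq:Mellin} \int_0^{\infty}\eta(\tau z)\,\tau^{2c}\,\frac{d\tau}{\tau} = \mu(c)\,|z|^{-2c}, \end{equation} where the integral converges absolutely and $\mu$ is holomorphic.

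We claim that $\mu(c) > 0$ for real $c$ with $0 < c < k$. Indeed, $\mu(c)$ is a positive multiple of $\int\eta(z)|z|^{2c - 2k}dz$. By the formula for the Fourier transform of a Riesz kernel on $\mathbb{R}^{2k}$, this is a positive multiple of $\int\widehat{\eta}(y)|y|^{-2c}dy$.

\medskip

With these choices made, we define a nonnegative function on $X \times \CC^* \times \CC^*$ by $$K = \psi(u)\,|u|^{-2t\kappa}\,|\zeta|^{2\kappa'}\chi_0(\zeta)\prod_{a = 1}^N\chi\Big(\frac{\zeta g_a}{u^{\nu_a}}\Big),$$ where $(u, \zeta)$ are the coordinates on $\CC^* \times \CC^*$. For $0 \leqslant c \leqslant k$ we define a function on $X$ by $$\omega_c = \iint \big(|\zeta|\,|u|^{-t}\big)^{2c}K\, d^{\times}u\, d^{\times}\zeta.$$

\begin{prop} \label{prop:Weight} There is a constant $C > 0$ such that at all points of $\Supp\rho$ where $|\fb| \neq 0$ we have $$\omega_0 \geqslant C^{-1}|\fb|^{-2\kappa} \qquad \mbox{and} \qquad \omega_c \leqslant C|\fb|^{-2(\kappa + c)} \quad \mbox{for } 0 \leqslant c \leqslant k.$$
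\end{prop}

\begin{proof} Put $\beta = |\fb|^{1/t} = \max_a|g_a|^{1/\nu_a} \leqslant 1$. Choose $\delta > 0$ such that $\chi(z) \geqslant \chi(0)/2$ for $|z| \leqslant 2^t\delta$. On the region $\beta/2 \leqslant |u| \leqslant \beta$, $\delta/2 \leqslant |\zeta| \leqslant \delta$ we have $\psi(u) = 1$ and $|\zeta g_a/u^{\nu_a}| \leqslant 2^t\delta$. So $K$ is bounded below there by a constant multiple of $\beta^{-2t\kappa}$. The measure of this region does not depend on $\beta$, which proves the first inequality.

For the second one choose $a$ with $|g_a| = \beta^{\nu_a}$ and put $p = t(\kappa + c)/\nu_a$. Note that $\kappa \leqslant p \leqslant L$. We bound $\psi$ and the factors of the product with index different from $a$ by constants. By \eqref{eq:Haar}, $$\int|u|^{-2t(\kappa + c)}\chi\Big(\frac{\zeta g_a}{u^{\nu_a}}\Big)d^{\times}u = \frac{|\zeta g_a|^{-2p}}{\nu_a}\int|z|^{2p}\chi(z)\, d^{\times}z.$$ Here $|g_a|^{-2p} = |\fb|^{-2(\kappa + c)}$, and the last integral is bounded independently of $c$. It remains to integrate $|\zeta|^{2(c + \kappa' + L - p)}\chi(\zeta)$ against $d^{\times}\zeta$. This integral is also uniformly bounded, since $c + \kappa' + L - p \geqslant \kappa' > 0$.
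\end{proof}

Now consider the zeta function $$\mathcal{Z}(c) = \int_X|f|^{-2c}\,\omega_0\,\rho,$$ and let $c_0$ be the supremum of the real numbers $c$ for which it converges. By Proposition \ref{prop:Weight} and \eqref{eq:Finite} the function $\omega_0$ lies in $L^p(\rho)$ for some $p > 1$. Small negative powers of $|f|$ are integrable, so $c_0 > 0$ by H\"older's inequality.

\begin{prop} \label{prop:Cont} The function $\mu(c)\mathcal{Z}(c)$, defined for $0 < \mathrm{Re}\, c < c_0$, extends holomorphically to the strip $0 < \mathrm{Re}\, c < k$.
\end{prop}

\begin{proof} For $0 < \mathrm{Re}\, c < c_0$ formula \eqref{eq:Mellin} gives an absolutely convergent integral $$\mu(c)\mathcal{Z}(c) = \int_X\iint\int_0^{\infty}\eta(\tau f)\,\tau^{2c}\,K\,\frac{d\tau}{\tau}\, d^{\times}u\, d^{\times}\zeta\,\rho.$$ We write it as $\mathcal{Z}_1(c) + \mathcal{Z}_2(c)$ by inserting the factors $\Psi$ and $1 - \Psi$, where $$\Psi = \psi\Big(\frac{|\zeta|^{1/t}}{\tau^{1/t}|u|}\Big).$$

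The factor $1 - \Psi$ vanishes unless $\tau \leqslant |\zeta|\,|u|^{-t}$. Integrating in $\tau$ first, we see that the integral of the absolute value of the integrand of $\mathcal{Z}_2(c)$ is at most $$\frac{\sup|\eta|}{2\,\mathrm{Re}\, c}\int_X\omega_{\mathrm{Re}\, c}\,\rho.$$ By Proposition \ref{prop:Weight} and \eqref{eq:Finite} this is locally bounded in the strip $0 < \mathrm{Re}\, c < k$. Hence $\mathcal{Z}_2$ is holomorphic there.

In $\mathcal{Z}_1$ we substitute $\zeta = \tau u^tw^t$ for fixed $\tau$ and $u$. Then $\Psi = \psi(w)$ and $\zeta g_a/u^{\nu_a} = \tau w^tu^{t - \nu_a}g_a$. Since $t\kappa' = t\kappa + 1$, we also have $$|u|^{-2t\kappa}|\zeta|^{2\kappa'}\,d^{\times}u\, d^{\times}w = \tau^{2\kappa'}|w|^{2t\kappa}\,d^2u\, d^2w.$$ Thus by \eqref{eq:Haar} \begin{equation}\label{eq:Z1} \mathcal{Z}_1(c) = t\int_0^{\infty}\tau^{2(c + \kappa')}I(\tau)\,\frac{d\tau}{\tau}, \end{equation} where for $\lambda \in \CC$ we put $$I(\lambda) = \int_X\iint\eta(\lambda f)\,\chi_0(\lambda w^tu^t)\prod_{a = 1}^N\chi(\lambda w^tu^{t - \nu_a}g_a)\,\psi(u)\psi(w)|w|^{2t\kappa}\,d^2u\, d^2w\,\rho.$$ This function is bounded and depends only on $|\lambda|$. Inserting the Fourier representations of $\eta$, $\chi_0$ and $\chi$ we find that $I(\lambda) = \int_W\ee(\lambda h)\,\Phi$ with $$\Phi = \psi(u)\psi(w)|w|^{2t\kappa}\,\widehat{\eta}(y)\,\widehat{\chi}_0(s_0)\prod_{a = 1}^N\widehat{\chi}(s_a)\;\rho\, d^2u\, d^2w\, dy\, ds.$$ The density $\Phi$ is smooth because $t\kappa$ is an integer, and it is supported in the set \eqref{eq:Box}. By Proposition \ref{prop:Decay} we have $I(\tau) = O(\tau^{-2\beta})$ for every $\beta < \gamma$. Therefore \eqref{eq:Z1} is holomorphic for $0 < \mathrm{Re}\, c < \gamma - \kappa'$. This suffices, since $\gamma - \kappa' > k$.
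\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}] Suppose that $c_0 < k$. Then $\mu(c_0) \neq 0$, so by Proposition \ref{prop:Cont} the function $\mathcal{Z}$ extends holomorphically to a neighborhood of $c_0$. However, $\mathcal{Z}(-c)$ is the Laplace transform of a positive measure on $[0, \infty)$, namely of the image of $\omega_0\rho$ under $-2\log|f|$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid41} such a transform is singular at its abscissa of convergence. This contradiction shows that $c_0 \geqslant k$.

By Proposition \ref{prop:Weight} the function $|f|^{-2c}|\fb|^{-2\kappa}$ is therefore integrable near $x$ for all $0 \leqslant c < k$. Proposition \ref{prop:Integr} gives $A_X(v) > cv(I_Z) + \kappa v(\fb)$ for every $v \in \dival_{X, x}$. We obtain part (1) by letting $c$ tend to $k$ and $\kappa$ to $\gamma - k$.
\end{proof}

\begin{exa} \label{exa:Sharp1} Let $Z \subset \Aff^M$ be as in Example \ref{exa:Cone}, with $M > kd$. Take $\fb = I_Z + \fm_0^q$ with $1 \leqslant q < d$. Then $$\lct_0(Z; \fb|_Z) = \frac{M - kd}{q} < \frac{M}{q} - k = \lct_0(\Aff^M; \fb) - k.$$ As $q$ tends to $d$, the threshold $M/q$ decreases to $\ta_0(Z)$. So equality in \eqref{eq:Upper} can fail immediately above the minimal exponent.
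\end{exa}

\begin{exa} \label{exa:Sharp2} Let $Z$ be the line $z_2 = 0$ in $\Aff^2$, so that $\ta_0(Z) = \infty$. Take $g = z_2 - z_1^2$ and $\fb = (z_2) + (g)^q$ with $q < 1$. The condition $v(\fb) \geqslant 1$ means that $v(z_1) \geqslant 1/2$ and $v(g) \geqslant 1/q$. Since $z_1$ and $g$ are coordinates, we get $$\lct_0(\Aff^2; \fb) - 1 = \frac1q - \frac12 > \frac{1}{2q} = \lct_0(Z; \fb|_Z).$$ Thus Theorem \ref{thm:Main} fails for every exponent less than one, even for smooth $Z$.
\end{exa}

\section{Valuations and the minimal exponent} Theorem \ref{thm:Main} can be read backwards: a weighted ideal for which equality in \eqref{eq:Upper} fails bounds the minimal exponent from above. Throughout this section $Z \subset X$ is a local complete intersection of codimension $k$ containing $x$.

\begin{prop} \label{prop:Bound} Let $\fc = \sum_j\fa_j^{q_j}$ be a weighted ideal with $\fa_j \subset \fm_x$ and $q_j > 1$ for all $j$. Suppose that $v(I_Z) \geqslant v(\fc)$ for all $v \in \dival_{X, x}$. Then $\ta_x(Z) \leqslant \lct_x(X; \fc)$.
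\end{prop}

\begin{proof} Put $\ell = \lct_x(X; \fc)$. If $\ta_x(Z) < k$, then $\ta_x(Z) = \lct_x(X; I_Z) \leqslant \ell$ by \eqref{eq:LctMin}. Otherwise take a rational number $p$ with $1 < p \leqslant \min_jq_j$ and consider $\fb = I_Z + \sum_j\fa_j^{q_j/p}$. We have $v(\fb) = v(\fc)/p$ for all $v \in \dival_{X, x}$, so the number $\gamma$ of Theorem \ref{thm:Main} is $\min\{p\ell, \ta_x(Z)\}$. For a valuation $v$ computing $\ell$ the theorem gives $$\ell\, v(\fc) = A_X(v) \geqslant k\,v(\fc) + (\gamma - k)\frac{v(\fc)}{p}.$$ Hence $p\ell \geqslant \gamma + k(p - 1) > \gamma$, which forces $\ta_x(Z) = \gamma < p\ell$. It remains to let $p$ tend to $1$.
\end{proof}

\begin{prop} \label{prop:Val} Suppose that $I_Z$ lies in the integral closure of a finite sum $\sum_j\fa_j\fa_j'$ of products of nonzero ideals. Let $v \in \dival_{X, x}$ be positive on all the $\fa_j$ and $\fa_j'$. Then $$\ta_x(Z) \leqslant \frac{A_X(v)}{\min_j(v(\fa_j) + v(\fa_j'))}.$$
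\end{prop}

\begin{proof} Put $e_j = v(\fa_j) + v(\fa_j')$, $q_j = e_j/v(\fa_j)$ and $q_j' = e_j/v(\fa_j')$. These exponents are rational and greater than one, and $1/q_j + 1/q_j' = 1$. All the ideals vanish on the center of $v$, and hence at $x$. Consider $\fc = \sum_j(\fa_j^{q_j} + (\fa_j')^{q_j'})$. For every $w \in \dival_{X, x}$ we have $$w(I_Z) \geqslant \min_j\big(w(\fa_j) + w(\fa_j')\big) \geqslant \min_j\Big(\frac{1}{q_j} + \frac{1}{q_j'}\Big)w(\fc) = w(\fc).$$ By Proposition \ref{prop:Bound} we get $\ta_x(Z) \leqslant A_X(v)/v(\fc)$, and $v(\fc) = \min_je_j$.
\end{proof}

For a monomial valuation one recovers Theorem \ref{thm:CDM} by splitting each monomial of $f$ into two factors. Other valuations can give strictly better bounds.

\begin{exa} Let $Q$ be a nondegenerate quadratic form on $\Aff^n$ with $n \geqslant 3$, and let $f = Q^2 + g$ with $g \in \fm_0^6$. In any local coordinates the quadratic part of $Q$ is nondegenerate. So every monomial valuation $v$ satisfies $v(f) \leqslant 4A_{\Aff^n}(v)/n$, and Theorem \ref{thm:CDM} gives at best $\ta_0(f) \leqslant n/4$.

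Now blow up the origin, and then blow up the intersection of the exceptional divisor with the strict transform of $\{Q = 0\}$. The last exceptional divisor defines a valuation with $v(\fm_0) = 1$, $v(Q) = 3$ and log discrepancy $n + 1$. Since $f \in (Q) \cdot (Q) + \fm_0 \cdot \fm_0^5$, Proposition \ref{prop:Val} yields $\ta_0(f) \leqslant (n + 1)/6$.
\end{exa}

\begin{cor} \label{cor:Mld} Suppose that $Z$ is normal and log canonical at $x$, and that $I_Z \subset \fm_x^e$ for some $e \geqslant 2$. Then every $w \in \dival_{Z, x}$ satisfies $$A_Z(w) \geqslant e\,(\ta_x(Z) - k)\,w(\fm_x).$$ In particular, the minimal log discrepancy of $Z$ at $x$ is at least $e(\ta_x(Z) - k)$.
\end{cor}

\begin{proof} By Proposition \ref{prop:Bound} we have $\ta_x(Z) \leqslant \lct_x(X; \fm_x^e)$. Now apply Theorem \ref{thm:Main}(2) to $\fb = I_Z + \fm_x^e$.
\end{proof}

Equality holds for the blow-up of the vertex of the cones in Example \ref{exa:Sharp1}. For related statements about hypersurfaces compare \cite{Par25}.

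\section{Fano complete intersections} In this section $V \subset \mathbb{P}^{M - 1}$ is a klt complete intersection defined by forms $F_1, \ldots, F_k$ of the same degree $d \geqslant 2$. We assume that $r = M - kd$ is positive, so that $-K_V = \mathcal{O}_V(r)$ is ample. We put $P = \CC[z_1, \ldots, z_M]$ and $R = P/(F_1, \ldots, F_k)$, and denote by $Z \subset \Aff^M$ the affine cone over $V$, which is normal.

\subsection{Test configurations generated in low degrees} We use the correspondence between test configurations and finitely generated filtrations from \cite[Section 2]{BHJ17}.

\begin{defi} Let $g_1, \ldots, g_N$ be nonzero forms of positive degrees $e_1, \ldots, e_N < d$ which generate the algebra $R$, and let $\nu_1, \ldots, \nu_N$ be integers. Denote by $\FF^{\lambda}R_m$ the span of the monomials $\prod g_a^{i_a}$ of degree $m$ whose weight $\sum i_a\nu_a$ is at least $\lambda$. The Rees algebra of $\FF$ defines a test configuration $(\XX, \LL)$ for $(V, -K_V)$, where $\LL = \mathcal{O}_{\XX}(r)$. We say that it is {\em generated in degrees less than $d$}.
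\end{defi}

\begin{exa} \label{exa:Exponent} A test configuration for $(V, \mathcal{O}_V(1))$ of exponent $e$ is induced by a one-parameter subgroup of $\mathrm{GL}(R_e)$ acting on the $e$-th Veronese embedding of $V$. If $e < d$, then it is generated in degrees less than $d$. Indeed, take an eigenbasis of $R_e$ with its weights, and add the variables $z_i$ with a very negative weight. This does not change the filtration in degrees divisible by $e$.
\end{exa}

Let $T_m$ be the sum of the jumping numbers of $\FF$ on $R_m$, counted with multiplicities. The limit $$S = \lim_{m \to \infty}\frac{T_m}{m\dim R_m}$$ exists and is rational. For a valuation $v$ on $V$ we evaluate $v$ on forms by trivializing $\mathcal{O}_V(1)$ at its center, and we put $$\varphi(v) = \max_a\frac{\nu_a - v(g_a)}{e_a}.$$ By \cite[Section 3]{Ber16} and \cite[Sections 3 and 7]{BHJ17}, the Donaldson--Futaki invariant of $(\XX, \LL)$ and the Ding invariant of its normalization satisfy \begin{equation}\label{eq:Ding} \mathrm{DF}(\XX, \LL) \geqslant \mathrm{Ding}(\XX, \LL) = \inf_v\big(A_V(v) + r\varphi(v)\big) - rS, \end{equation} where $v$ runs over the divisorial valuations and the trivial one.

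\subsection{Nonnegativity of the Ding invariant}

\begin{thm} \label{thm:Fano} Suppose that $V$ is smooth or, more generally, that $\ta_0(Z) \geqslant M/d$. Then $\mathrm{Ding}(\XX, \LL) \geqslant 0$ for every test configuration generated in degrees less than $d$. In particular, $\mathrm{DF}(\XX, \LL) \geqslant 0$ for every test configuration of exponent less than $d$.
\end{thm}

\begin{proof} If $V$ is smooth, then $\ta_0(Z) \geqslant M/d$ by Example \ref{exa:Cone}. Replacing each $\nu_a$ by $\nu_a + pe_a$ adds $p$ to both $S$ and $\varphi$, so it does not change the Ding invariant. Since $e_a < d$, by taking $p$ large we may assume that $$0 < \nu_a \leqslant t \quad \mbox{for all } a, \qquad \mbox{where } t = dS.$$ Then the weighted ideal $\fb = I_Z + \sum_a(g_a)^{t/\nu_a}$ on $\Aff^M$ satisfies the hypothesis of Theorem \ref{thm:Main}.

We claim that $\lct_0(\Aff^M; \fb) \geqslant M/d$. This is a form of the $K$-semistability of projective space, and we check it with basis-type divisors in the sense of \cite{FO18}. Let $\mathcal{G}$ be the filtration of $P$ generated by the $g_a$ with weights $\nu_a$ and the $F_i$ with weight $t$. Denote by $T'_m$ the sum of its jumping numbers on $P_m$.

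For each $j$ choose monomials in the $g_a$ which form a basis of $R_j$ compatible with $\FF$, so that their weights add up to $T_j$. Since $F_1, \ldots, F_k$ is a regular sequence, the products of these monomials with $F_1^{b_1}\cdots F_k^{b_k}$, where $j + d|b| = m$, form a basis of $P_m$. For every $\varepsilon > 0$ there is a constant $C$ such that $T_j \geqslant (Sj - \varepsilon j - C)\dim R_j$ for all $j$. Consequently $$T'_m \geqslant \sum_{j + d|b| = m}\big(T_j + dS\,|b|\dim R_j\big) \geqslant (Sm - \varepsilon m - C)\dim P_m.$$

Any two filtrations of a vector space admit a common compatible basis. So there is a basis of $P_m$ which is compatible with $\mathcal{G}$ and whose elements have distinct lexicographic leading monomials. Let $\Pi$ be the product of its elements. The leading monomial of $\Pi$ is the product of all monomials of degree $m$, which is $(z_1 \cdots z_M)^{m\dim P_m/M}$. By semicontinuity \cite{DK01}, the log canonical threshold of $\Pi$ at the origin is at least $M/(m\dim P_m)$.

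Now let $w \in \dival_{\Aff^M, 0}$ be normalized by $w(\fb) = t$. Then $w(g_a) \geqslant \nu_a$ and $w(F_i) \geqslant t$, so that $w(\Pi) \geqslant T'_m$. Therefore $$A_{\Aff^M}(w) \geqslant \frac{M\,T'_m}{m\dim P_m} \geqslant M\Big(S - \varepsilon - \frac{C}{m}\Big).$$ Letting $m \to \infty$ and then $\varepsilon \to 0$ we get $A_{\Aff^M}(w) \geqslant MS = (M/d)\,w(\fb)$, which proves the claim.

By Theorem \ref{thm:Main} we conclude that \begin{equation}\label{eq:OnCone} \lct_0(Z; \fb|_Z) \geqslant \frac{M}{d} - k = \frac{r}{d}. \end{equation} Let $v$ be a divisorial or trivial valuation on $V$. The forms $g_a$ have no common zero on $V$ and their weights are positive, so $\varphi(v)$ is a positive rational number. Define a valuation $w$ on $R$ by $$w\Big(\sum_m\sigma_m\Big) = \min_m\big(v(\sigma_m) + m\varphi(v)\big), \qquad \sigma_m \in R_m.$$ It is divisorial and centered at the vertex of $Z$. The blow-up of the vertex is a line bundle over $V$ whose zero section has log discrepancy $r$; hence $A_Z(w) = A_V(v) + r\varphi(v)$. By the definition of $\varphi$ we have $w(g_a) \geqslant \nu_a$ for all $a$, that is, $w(\fb|_Z) \geqslant t$. So \eqref{eq:OnCone} gives $$A_V(v) + r\varphi(v) \geqslant \frac{r}{d}\,t = rS.$$ The theorem now follows from \eqref{eq:Ding} and Example \ref{exa:Exponent}.
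\end{proof}

\begin{rmk} \label{rmk:Limits} The assumption $e_a < d$ is what allows us to arrange $\nu_a \leqslant t$. A generator of higher degree leads to an exponent less than one in $\fb$, and by Example \ref{exa:Sharp2} Theorem \ref{thm:Main} is false in that range. For such a generator the outcome depends on how it is lifted from $R$ to $P$, and we do not know how to choose the lifts. This is why the argument does not prove $K$-semistability of $V$ along all test configurations.
\end{rmk}

\end{document}
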